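# Magnetic skyrmion minimizers of every positive degree, and a sharp threshold for negative degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy of an ultrathin ferromagnetic film with Dzyaloshinskii–Moriya constant $\kappa\ne0$, quality factor $Q$ and constant Dirichlet data. We prove that it has a minimizer of every degree $d\ge0$ on every bounded open set. This removes all the size and smallness hypotheses from a theorem of Muratov, Simon and Slastikov. When $(Q-1)/\kappa^2$ exceeds a universal constant, a minimizer of degree $d$ exists if and only if $d\ge0$ or $d<-1-4(Q-1)/\kappa^2$, whatever the bounded domain. In the same regime we obtain minimizers with $|d|\ge2$ in the whole plane.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be nonempty and open, and let $\kappa\neq0$ and $Q\in\mathbb R$. Let $\mathcal A=\mathcal A(\Omega)$ be the set of maps $m=(m',m_3):\Omega\to\mathbb S^2$ with $m+e_3\in H^1_0(\Omega;\mathbb R^3)$, extended by $-e_3$ to $\mathbb R^2$. Define
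$$
E(m)=\int\Big(|\nabla m|^2-2\kappa\, m'\cdot\nabla m_3+(Q-1)|m'|^2\Big)dx,\qquad
N(m)=\frac1{4\pi}\int J(m)\,dx,
$$
where $J(m)=m\cdot(\partial_1m\times\partial_2m)$. For $d\in\mathbb Z$ put
$$\mathcal A_d=\{m\in\mathcal A:N(m)=d\},\qquad E_d=\inf_{\mathcal A_d}E .$$
We ask for which $d$ the infimum $E_d$ is attained.

### Previous results

On bounded Lipschitz domains, Monteil, Muratov, Simon and Slastikov [MMSS] proved that $E_1$ is attained for small $\kappa$. To my knowledge, the best result for higher degrees is that of Muratov, Simon and Slastikov [MSS, Theorem 2.1]. It states that, for $Q\ge1$ and $d\ge1$, the infimum $E_d$ is attained if
$$
\frac{2\kappa^2}{\sqrt{(Q-1)^2+4\lambda_0\kappa^2}+Q-1}\le\min\Big\{\frac2{d+1},\frac12\Big\}
\quad\text{and}\quad |\Omega|\ge\frac{\overline C d}{\kappa^2}.
$$
Here $\lambda_0$ is the first Dirichlet eigenvalue of $\Omega$ and $\overline C$ is universal. For given $\Omega,\kappa,Q$ this covers only finitely many degrees. The authors leave open the case of a disk or a square with $Q=1$ and $d\ge2$, and they do not treat negative degrees.

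For $\Omega=\mathbb R^2$, Di Fratta, Muratov, Simon and Slastikov [DMSS] proved existence, uniqueness and symmetry of the degree one minimizer for $0<\kappa<\frac4\pi\sqrt{Q-1}$, improving [BMS]. They leave open whether higher degree minimizers exist in the plane [DMSS, Remark 1.2]. For a different potential, proportional to $(1+m_3)^2$, there are explicit minimizers at a critical coupling [BRS]. Below that coupling there are none except in degrees $0$ and $1$ [IMRS].

### New results

**Theorem 1.** *Let $\Omega$ be bounded, $\kappa\ne0$ and $Q\in\mathbb R$. For every $d\ge0$ the infimum $E_d$ is attained, every minimizing sequence has a subsequence converging strongly in $H^1$, and $E_{d+1}<E_d+8\pi$. If $Q\ge1$, then $E_d-8\pi d\to-\kappa^2|\Omega|$ as $d\to\infty$.*

In particular, a fixed domain supports minimizers of arbitrarily large degree, contrary to what the numerical evidence mentioned in [MSS] suggested.

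Negative degrees are governed by the number
$$\nu=1+\frac{4(Q-1)}{\kappa^2}.$$

**Theorem 2.** *Let $\Omega$ be bounded, $\kappa\ne0$ and $Q\ge1$. There is an integer $n_0\in[0,\nu]$ such that $E_d$ is attained if and only if $d\ge0$ or $d<-n_0$. In the remaining degrees $E_d=8\pi|d|$. Moreover $n_0=\lfloor\nu\rfloor$, so that*
$$E_d\text{ is attained}\iff d\ge0\ \text{ or }\ d<-\nu,$$
*in each of the following cases:*

- *(a) $\nu\ge\nu_0$, where $\nu_0$ is a universal constant;*
- *(b) $\kappa^2|\Omega|\le(\nu-\lfloor\nu\rfloor)^2/\nu$;*
- *(c) $\nu<2$ (for instance $Q=1$) and $\kappa^2|\Omega|\le\frac12$.*

**Theorem 3.** *Let $\Omega=\mathbb R^2$ and $\nu\ge\nu_0$. Then $E_{-n}$ is not attained for $1\le n\le\nu$, and it is attained for $\nu<n\le\frac{11}{10}\nu$.*

I do not optimize $\nu_0$ or the factor $\frac{11}{10}$. In the plane, the degrees $d\ge2$ and $d<-\frac{11}{10}\nu$ are not decided here.

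### Method and credit

As in [MSS], the key point is that adding a unit of degree costs strictly less than $8\pi$. There, a bubble is inserted where the minimizer is almost constant, and the size hypothesis is needed to find such a place. We instead add a simple pole to the stereographic coordinate of the minimizer. The Euler–Lagrange equation shows that this gains energy at first order unless a Bogomol'nyi equation holds, and it also excludes that equation.

This follows the strategy of Brezis–Coron [BC], Jost [J] and Kuwert [Kuw] for harmonic maps. The Bogomol'nyi decomposition comes from [Me, DM, BRS]. Our test maps of negative degree are truncated solutions from [BRS]; such solutions were used numerically in [K+].

For nonexistence we apply the isoperimetric inequality to level sets, as Nicola–Tilli [NT] and Kulikov [Kul] do for holomorphic functions. We control the failure of holomorphy by a variant of Hurwitz's Fourier proof of that inequality.

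## 2. Preliminaries

Replacing $m(x)$ by $m(x/\kappa)$ preserves the degree and $\nu$, and multiplies $|\Omega|$ by $\kappa^2$. **We therefore assume from now on that $\kappa=1$, so that $Q-1=(\nu-1)/4$.**

### Stereographic coordinates

Write $z=x_1+ix_2$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Put
$$w=\frac{m_1-im_2}{1-m_3},\qquad u=-\frac{m_1-im_2}{1+m_3}.$$
Then $w$ is an orientation-preserving stereographic coordinate of $m$, and $u$ is the same coordinate of $-m$. Where $m\ne e_3$ we have $1-m_3=2/(1+|w|^2)$ and $|m'|=2|w|/(1+|w|^2)$. Also
$$|\nabla m|^2-2J(m)=\frac{16|\bar\partial w|^2}{(1+|w|^2)^2},\tag{1}$$
$$(m_3-1)\operatorname{div}m'-m'\cdot\nabla m_3=-(1-m_3)^2\operatorname{div}\frac{m'}{1-m_3}=-\frac{8\operatorname{Re}\bar\partial w}{(1+|w|^2)^2}.\tag{2}$$

Let $\mathcal E(m)$ be the integrand of $E$. It satisfies $\mathcal E(-m)=\mathcal E(m)$. Define
$$L(w,p)=\frac{|4p-1|^2-1+(\nu-1)|w|^2}{(1+|w|^2)^2}.$$
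Applying (1) and (2) to $m$ and to $-m$ gives
$$
\begin{aligned}
\mathcal E(m)-2J(m)+\operatorname{div}\big((m_3-1)m'\big)&=L(w,\bar\partial w),\\
\mathcal E(m)+2J(m)+\operatorname{div}\big((m_3+1)m'\big)&=L(u,\bar\partial u).
\end{aligned}\tag{3}
$$
These identities hold almost everywhere if $L$ is read as $0$ where its first argument is infinite.

### Regularity

A minimizer in $\mathcal A_d$ weakly solves $\Delta m+|\nabla m|^2m=h(m,\nabla m)$, with $h$ smooth and affine in $\nabla m$. We use the known fact that every sphere-valued $H^1$ solution of such an equation on a planar open set is smooth there. This follows from Hélein's theorem with an $L^2$ right-hand side and bootstrapping; see [Mo, Chapter 4] and [MSS, Proposition 2.2 and the remark after it]. No boundary regularity is needed.

### Three standard lemmas

Both $E$ and $N$ are continuous under strong $H^1$ convergence. Let $\mathcal A^\infty$ be the set of $m\in\mathcal A$ with $m+e_3\in C_c^\infty(\Omega)$.

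**Lemma 4.** *$\mathcal A^\infty$ is dense in $\mathcal A$. Hence $N$ is integer-valued and $\mathcal A^\infty\cap\mathcal A_d$ is dense in $\mathcal A_d$.*

*Proof.* We use the projection argument of [HKL]. Take $f_j\in-e_3+C_c^\infty(\Omega;\mathbb R^3)$ with $f_j-m\to0$ in $H^1$ and almost everywhere. For $|a|\le\frac14$ let $\pi_a$ be the radial projection from $a$ onto $\mathbb S^2$. It fixes $\mathbb S^2$ and satisfies $|D\pi_a(y)|\le C/|y-a|$.

The sets $S_j=\{|f_j|<\frac12\}$ have measure tending to zero. Since $|y|^{-2}$ is locally integrable in $\mathbb R^3$, averaging over $a$ gives $a_j$ outside the null set $f_j(\mathbb R^2)$ with
$$\int_{S_j}|\nabla(\pi_{a_j}\circ f_j)|^2\le C\int_{S_j}|\nabla f_j|^2\to0 .$$
Off $S_j$ the matrices $D\pi_{a_j}(f_j)$ are uniformly bounded, and $D\pi_{a_j}(f_j)\nabla m\to\nabla m$ almost everywhere. Also $|\pi_{a_j}(f_j)-m|\le C|f_j-m|$. By dominated convergence, $\pi_{a_j}\circ f_j-m\to0$ in $H^1$. ∎

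**Lemma 5.** *$E_d\le E_k+8\pi|d-k|$ for all $d,k\in\mathbb Z$. In particular $E_d\le8\pi|d|$.*

*Proof.* A map in $\mathcal A^\infty\cap\mathcal A_k$ equals $-e_3$ on some disk in $\Omega$, centered at $0$, say. Let $\chi$ be a cutoff supported in that disk and equal to $1$ near $0$. On the disk, replace the map by the one with $w=a\chi/z$ or $w=a\chi/\bar z$, where $a>0$. This changes the degree by $+1$ or $-1$.

By (1) and reflection, the inserted map has Dirichlet energy $8\pi+O(a^2)$. It tends to $-e_3$ in $L^2$ as $a\to0$, so its other energy terms tend to zero. Thus $E_{k\pm1}\le E_k+8\pi$. Now iterate, and note that $E_0\le E(-e_3)=0$. ∎

**Lemma 6** (cf. [BC, MSS]). *Let $\Omega$ be bounded, $m_j\in\mathcal A_d$, and $m_j\rightharpoonup m$ in $H^1(\Omega)$. Then $m\in\mathcal A$ and*
$$\liminf E(m_j)\ge E(m)+8\pi|d-N(m)|.$$

*Proof.* By Rellich's theorem $m_j\to m$ in $L^2$. Hence $m\in\mathcal A$ and the two lower order terms of $E$ converge. Moreover
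$$|\nabla m|^2\pm2J(m)=|\partial_1m\mp m\times\partial_2m|^2,$$
and $\partial_1m_j\mp m_j\times\partial_2m_j\rightharpoonup\partial_1m\mp m\times\partial_2m$ in $L^2$. So both functionals $E\pm8\pi N$ are weakly lower semicontinuous. ∎

## 3. Adding a pole, and the proof of Theorem 1

**Proposition 7.** *Let $\Omega$ be any nonempty open set and let $m$ minimize $E$ in $\mathcal A_k$. Then $E_{k+1}<E_k+8\pi$. If $m\not\equiv-e_3$, then also $E_{k-1}<E_k+8\pi$.*

*Proof.* We cannot have $m\equiv e_3$ in $\Omega$, since then $m+e_3$ would be a nonzero element of $H^1(\mathbb R^2)$ with zero gradient. So there is a disk $B\Subset\Omega$ such that $w$ is finite and smooth on $\overline B$.

Evaluate the Wirtinger derivatives $L_w$ and $L_p$ along $(w,\bar\partial w)$, and set
$$P=L_p=\frac{4\,\overline{(4\bar\partial w-1)}}{(1+|w|^2)^2}.$$
By (3), a compactly supported change of $m$ in $B$ changes $E-8\pi N$ and $\int_BL(w,\bar\partial w)$ by the same amount. Minimality therefore gives $\operatorname{Re}\int_B(L_w\phi+P\bar\partial\phi)=0$ for all $\phi\in C_c^\infty(B;\mathbb C)$. That is,
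$$L_w=\bar\partial P\quad\text{in }B.\tag{4}$$

*Step 1: $P\not\equiv0$.* Suppose $P\equiv0$ in $B$. Then $\bar\partial w=\frac14$, and (4) gives
$$0=L_w=\bar w\,\frac{(\nu+1)-(\nu-1)|w|^2}{(1+|w|^2)^3}.$$
Thus $|w|$ takes at most two values, so it is constant in $B$. But $w$ is harmonic, so $0=\Delta|w|^2=2|\nabla w|^2$. This contradicts $\bar\partial w=\frac14$.

*Step 2: the competitor.* Translate so that $0\in B$ and $P(0)\ne0$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. For $a\in\mathbb C$ with $0<|a|\le1$, put
$$w_a=w+\frac{a\chi}{z}.$$
Near $0$ the function $1/w_a=z/(a+zw)$ is smooth. So $w_a$ defines a map $m_a\in\mathcal A$ that equals $m$ outside $\operatorname{supp}\chi$.

In $B$ the map $m$ omits $e_3$. The map $m_a$ takes this value exactly once in $B$, at $0$, with positive Jacobian. Hence $\int_B(J(m_a)-J(m))=4\pi$, and $m_a\in\mathcal A_{k+1}$.

*Step 3: its energy.* Away from $0$ we have $\bar\partial w_a=\bar\partial w+a\bar\partial\chi/z$, which is bounded uniformly in $a$. For bounded $p$, the first and second derivatives of $L$ are bounded uniformly in $w\in\mathbb C$. The first order Taylor remainder for an increment $h$ is therefore at most $C\min\{|h|,|h|^2\}\le C|h|^{3/2}$.

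Here $|h|\le C|a|/|z|$, and $|z|^{-3/2}$ is integrable on $B$. Using (4) and $\bar\partial(1/z)=\pi\delta_0$, we get
$$
\begin{aligned}
E(m_a)-E(m)-8\pi&=2\operatorname{Re}\Big(a\int_B\frac{\chi L_w+P\,\bar\partial\chi}{z}\Big)+O(|a|^{3/2})\\
&=2\operatorname{Re}\Big(a\int_B\frac{\bar\partial(\chi P)}z\Big)+O(|a|^{3/2})\\
&=-2\pi\operatorname{Re}\big(aP(0)\big)+O(|a|^{3/2}).
\end{aligned}
$$
This is negative for $a=t\overline{P(0)}$ with small $t>0$, which proves the first claim.

If $m\not\equiv-e_3$, choose $B$ so that $u$ is finite on $\overline B$, and repeat the argument with $u$ and the second identity in (3). The pole now raises the degree of $-m$ by one, and it lowers $E+8\pi N$. This proves the second claim. ∎

**Proposition 8.** *Let $\Omega$ be bounded. If $d\ge0$ or $E_d<8\pi|d|$, then every minimizing sequence in $\mathcal A_d$ has a subsequence converging strongly in $H^1$ to a minimizer.*

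*Proof.* We have $E(m)\ge\frac12\int|\nabla m|^2-(2+|Q-1|)|\Omega|$. So all infima are finite, and a subsequence converges weakly to some $m\in\mathcal A_k$. Lemmas 6 and 5 give
$$E_d\ge E(m)+8\pi|d-k|\ge E_k+8\pi|d-k|\ge E_d .$$
Thus $m$ minimizes $E$ in $\mathcal A_k$, and $E_d=E_k+8\pi|d-k|$.

If $k<d$, then Lemma 5 and Proposition 7 give the contradiction
$$E_d\le E_{k+1}+8\pi(d-k-1)<E_k+8\pi(d-k).$$
If $k>d$ and $m\not\equiv-e_3$, the second part of Proposition 7 gives a contradiction in the same way. If $k>d$ and $m\equiv-e_3$, then $d<0$ and $E_d=8\pi|d|$, which the hypothesis excludes.

Hence $k=d$ and $E(m)=E_d$. The lower order terms converge, so the Dirichlet energies converge too, and the convergence is strong. ∎

**Proof of Theorem 1.** Propositions 7 and 8 give everything except the limit. Let $Q\ge1$. Then $L\ge-1$, so (3) yields $E_d-8\pi d\ge-|\Omega|$.

On the disk $B_r$, the function $w=\frac14(\bar z-r^2/z)$ vanishes on the boundary and defines a map of degree one with $4\bar\partial w=1$. Rescaling and bounded convergence give $\int_{B_r}L(w,\bar\partial w)=(-1+o(1))|B_r|$ as $r\to0$.

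By Vitali's theorem, finitely many disjoint, arbitrarily small disks in $\Omega$ cover all but an arbitrarily small part of its area. Placing a translate of this map on each disk gives $\inf_{d\ge0}(E_d-8\pi d)\le-|\Omega|$. The sequence $E_d-8\pi d$ is decreasing, so it converges to $-|\Omega|$. ∎

## 4. Negative degrees

From now on $\nu\ge1$. For $m\in\mathcal A_{-n}$ with $n\ge1$, put $F(m)=E(m)-8\pi n$. Since $(1+m_3)m'\in W^{1,1}(\mathbb R^2)$, identity (3) gives $F=\int L(u,\bar\partial u)$.

### 4.1 Existence beyond the threshold

**Lemma 9.** *If $n>\nu$, then $E_{-n}<8\pi n$ for every nonempty open $\Omega$.*

*Proof.* Note that $n\ge2$. Assume $0\in\Omega$, and fix $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on a disk $B$ centered at $0$. For small $r>0$ define $m\in\mathcal A^\infty$ by
$$u=\frac1\chi\Big(\Big(\frac zr\Big)^n+\frac{\bar z}4\Big).$$
The function $u$ is finite in $B$, winds $n$ times along $\partial B$, and has no zeros outside $B$. Hence $N(m)=-n$.

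Outside $B$ we have $|m+e_3|+|\nabla m|=O(r^n)$, so that region contributes $O(r^{2n})=o(r^2)$ to $F$. In $B$ we have $4\bar\partial u=1$. Substitute $z=r\zeta$ and $t=|\zeta|^2$. Dominated convergence gives
$$\lim_{r\to0}\frac{F}{\pi r^2}=\int_0^\infty\frac{(\nu-1)t^n-1}{(1+t^n)^2}\,dt=(\nu-n)\int_0^\infty\frac{t^n\,dt}{(1+t^n)^2}<0 .$$
The second equality holds because $\frac{1-(n-1)t^n}{(1+t^n)^2}$ is the derivative of $\frac t{1+t^n}$. ∎

**Proof of the first part of Theorem 2.** If $E_{-n}$ is attained for some $n\ge1$, then $E_{-n-1}<E_{-n}+8\pi\le8\pi(n+1)$ by Proposition 7 and Lemma 5. So $E_{-n-1}$ is attained by Proposition 8.

By Lemma 9 and Proposition 8, $E_{-n}$ is attained for all $n>\nu$. The $n\ge1$ for which it is not attained therefore form a possibly empty set $\{1,\dots,n_0\}$ with $n_0\le\nu$. For these $n$, Proposition 8 and Lemma 5 force $E_{-n}=8\pi n$. ∎

Since $E_{-n}\le8\pi n$, it remains to show that $F>0$ on $\mathcal A_{-n}$ for $n=\lfloor\nu\rfloor$ in cases (a)–(c).

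### 4.2 Level sets

Put $\eta=\frac12(1+m_3)=\frac14|m+e_3|^2=(1+|u|^2)^{-1}$ and $g=4\bar\partial u-1$. Define
$$M=\int\eta,\qquad Z=\int\eta^2,\qquad K=M-Z=\frac14\int|m'|^2 .$$
By (1) and (2) applied to $-m$,
$$D:=\int|\nabla m|^2-8\pi n=\int\eta^2|4\bar\partial u|^2,\qquad H:=\int m'\cdot\nabla m_3=\int\eta^2\operatorname{Re}(4\bar\partial u).$$
Let $G=\int\eta^2|g|^2=D-2H+Z$. Then
$$H^2\le DZ,\qquad F=D-2H+(\nu-1)K=G+\nu K-M.\tag{5}$$
The Sobolev inequality $\|\eta\|_2\le C\|\nabla\eta\|_1$ and the bound $|\nabla m_3|\le|m'||\nabla m|$ give, as in [BMS, Lemma 5.1],
$$Z\le CK\int|\nabla m|^2.\tag{6}$$
All these quantities are $H^1$-continuous. By Lemma 4, non-strict inequalities between them need only be proved for $m\in\mathcal A^\infty\cap\mathcal A_{-n}$. We take such an $m$ for the rest of Section 4.

For $\tau\in(0,1)$ let
$$U_\tau=\{\eta>\tau\},\qquad A=A(\tau)=|U_\tau|,\qquad G_\tau=\int_{U_\tau}|g|^2,\qquad s=\frac{1-\tau}\tau.$$
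Since $m$ is onto, $A>0$. The regular values of $\eta$ form an open set $O\subset(0,1)$ of full measure.

For $\tau\in O$, the boundary $\partial U_\tau$ is a finite union of smooth closed curves, on which $|u|^2=s$. Orient them with $U_\tau$ on the left, and let $\oint$ denote integration over $\partial U_\tau$ with respect to arclength $\ell$. Write $u=|u|e^{i\varphi}$ locally, and put
$$\rho=\big|\nabla\log|u|\big|=\frac{|\nabla\eta|}{2\tau(1-\tau)}.$$
Let $\xi=\rho^{-1}\nabla\log|u|$ be the outer unit normal, viewed as a complex number. Since $2\bar\partial u/u=\nabla\log|u|+i\nabla\varphi$, we have
$$b:=\rho-\partial_\ell\varphi=\operatorname{Re}\frac{2\bar\xi\,\bar\partial u}u=\operatorname{Re}\frac{\bar\xi g}{2u}+\frac{\operatorname{Re}(u\xi)}{2s}.\tag{7}$$
Define the following functions of $\tau$:
$$\Phi=\oint\rho,\quad T=\oint\frac1\rho,\quad \beta=\oint\frac{b^2}\rho,\quad\Gamma=\oint\frac{|g|^2}{4s\rho},\quad Y=\oint\operatorname{Re}(u\xi).$$

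The winding number of $u$ along $\partial U_\tau$ is the degree $n$ of $-m$. This fact and the divergence theorem give
$$\Phi-2\pi n=\oint b,\qquad Y=\frac A2+\frac12\int_{U_\tau}\operatorname{Re}g.\tag{8}$$
The isoperimetric and Cauchy–Schwarz inequalities give
$$4\pi A\le\operatorname{length}(\partial U_\tau)^2\le\Phi T.\tag{9}$$
Below, functions of $\tau$ are integrated over $(0,1)$. The layer cake and coarea formulas give
$$M=\int A,\quad Z=\int2\tau A,\quad G=\int2\tau G_\tau,\quad G\ge2\int\Gamma,\quad D\ge2\int\beta.\tag{10}$$
On $O$ the function $A$ is smooth, with $-\tau(1-\tau)A'=T/2$. Hence
$$K=\int\tau(1-\tau)\,d(-A)=\frac12\int T+S,\qquad S:=\int_{(0,1)\setminus O}\tau(1-\tau)\,d(-A)\ge0.\tag{11}$$

### 4.3 Proof of Theorem 2 in cases (b) and (c)

Let $\delta=(1-2\pi n/\Phi)_+\in[0,1)$. By (8), $(\Phi-2\pi n)^2\le\beta\Phi$, so $\delta^2\le\beta/(2\pi n)$. With (9) and (10) this yields
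$$\frac n2T\ge(1-\delta)A,\qquad\int\delta^2\le\frac D{4\pi n}.\tag{12}$$

*Case (b).* Here $\nu$ is not an integer. Let $n=\lfloor\nu\rfloor$ and write $\nu/n=1+3\varepsilon$. Then $0<\varepsilon<\frac13$ and $|\Omega|\le9n\varepsilon^2$. Since $\int A^2\le|\Omega|M$, (11) and (12) give
$$nK\ge M-\sqrt{\frac{|\Omega|MD}{4\pi n}}.$$
Also $2H\le2\sqrt{DZ}\le(1-\varepsilon)D+(1+2\varepsilon)Z$. Therefore
$$F\ge\varepsilon D+\nu K-(1+2\varepsilon)M\ge\varepsilon(D+M)-2\sqrt{\frac{|\Omega|MD}{4\pi n}}\ge\varepsilon\Big(1-\frac3{\sqrt{4\pi}}\Big)(D+M).$$
This extends to all of $\mathcal A_{-n}$, where $M>0$. Hence $F>0$ there.

*Case (c).* Here $n=1$. By (12), $-A'/A\ge(1-\delta)/\tau$ almost everywhere. Fix $\tau_0>D/(4\pi)$. For $\tau_0<\tau<1$, the Cauchy–Schwarz inequality gives $\int_{\tau_0}^\tau\delta(t)\,dt/t\le1$. Since $A$ is nonincreasing,
$$\log\frac{A(\tau_0)}{A(\tau)}\ge\log\frac\tau{\tau_0}-1 .$$
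So $\tau A(\tau)\le \mathrm e\,\tau_0|\Omega|$, and this bound is trivial for $\tau\le\tau_0$. Letting $\tau_0\downarrow D/(4\pi)$ and using $|\Omega|\le\frac12$, we get $Z\le\frac{\mathrm e}{4\pi}D$. By (5),
$$F\ge D-2\sqrt{DZ}\ge\big(1-\sqrt{\mathrm e/\pi}\big)D\ge cZ$$
with $c>0$ universal. Again $F>0$ on $\mathcal A_{-1}$. ∎

### 4.4 Proof of Theorem 2 in case (a)

We first show that a large value of $|Y|$ forces a deficit in (9). For $\tau\in O$ let $V=T-4\pi A/\Phi\ge0$.

**Lemma 10.** *$|Y|\le\sqrt{2s\Phi V}+\sqrt{s\Gamma T}+T/2$.*

*Proof.* Parametrize each component of $\partial U_\tau$ by $\sigma$, with $d\sigma=\rho\,d\ell$. Let $\gamma(\sigma)\in\mathbb C$ be the position minus its mean over that component. Integrals in $\sigma$, and the $L^2(d\sigma)$ norm, are taken over all components together. Then
$$\int d\sigma=\Phi,\quad\|\dot\gamma\|^2=T,\quad\operatorname{Im}\int\bar\gamma\dot\gamma\,d\sigma=2A,\quad\|1-\dot\varphi\|^2=\beta .$$

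Let $\omega=2\pi/\Phi$. Each component has period at most $\Phi$, so every frequency $\lambda$ in the Fourier series of $\gamma$ satisfies $|\lambda|\ge\omega$. Hence $(\lambda-\omega)^2\le2\lambda(\lambda-\omega)$. Parseval's identity gives
$$\|\dot\gamma-i\omega\gamma\|^2\le2(T-2\omega A)=2V,\qquad\omega^2\|\gamma\|^2\le T.$$

Let $I=\int e^{i\varphi}\dot\gamma\,d\sigma$. Since $d\gamma=i\xi\,d\ell$, we have $|Y|\le\sqrt s\,|I|$. Integration by parts gives $I=-i\int e^{i\varphi}\dot\varphi\gamma\,d\sigma$, and so
$$(1+\omega)I=\int e^{i\varphi}(\dot\gamma-i\omega\gamma)\,d\sigma+i\omega\int e^{i\varphi}(1-\dot\varphi)\gamma\,d\sigma .$$
Thus $|I|\le\sqrt{2\Phi V}+\sqrt{\beta T}$. Finally, (7) gives $\sqrt\beta\le\sqrt\Gamma+\sqrt{T/(4s)}$. ∎

Since $\mathcal A(\Omega)\subset\mathcal A(\mathbb R^2)$, the next result completes the proof of Theorem 2.

**Proposition 11.** *There are universal constants $\nu_0\ge500$ and $c>0$ with the following property. If $\nu\ge\nu_0$ and $1\le n\le\nu$, then $F\ge\min\{1,cZ^2\}>0$ on $\mathcal A_{-n}(\mathbb R^2)$.*

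*Proof.* We may assume that $m\in\mathcal A^\infty$, $F\le1$ and $\nu\ge500$. All constants $C,C_1$ in this proof are universal.

*Step 1: an a priori bound.* By the Cauchy–Schwarz and Young inequalities,
$$2H\le4\sqrt{K(8\pi\nu+D)}\le\frac\nu2K+64\pi+\frac8\nu D .$$
So (5) and $F\le1$ give $D\le C$ and $K\le C/\nu$. By (6), $Z\le C$. Hence
$$\tau A(\tau)\le M\le C_1.\tag{13}$$

*Step 2: two estimates on each level.* For $\tau\in O$ put
$$f=\frac\nu2T-A,\qquad W=\Gamma+\tau G_\tau,\qquad\Lambda=A\min\big\{1,3\sqrt{W/\nu}\big\}.$$
Write $f_\pm=\max\{\pm f,0\}$. We claim that
$$f_-\le\Lambda+4G_\tau\mathbf 1_{\{\tau>1-1/\nu\}},\tag{14}$$
$$(\tau A)^2\le C(f_++W+\Lambda).\tag{15}$$

If $f\ge A$, then (14) is trivial and (15) follows from (13). So assume $f<A$. Then $T<4A/\nu$, and (9) gives $\Phi>\pi\nu$. Put
$$\theta=1-\frac{2\pi\nu}\Phi<1,\qquad y=\frac{|Y|}{2s\Phi}.$$
By (7), (8) and $n\le\nu$, we have $\theta\Phi\le\sqrt{\Gamma\Phi}+|Y|/(2s)$. By (9), $|Y|\le\sqrt{s\Phi T}$. Therefore
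$$f=\frac\nu2V-\theta A,\qquad\theta\le\sqrt{W/\nu}+y,\qquad y\le\frac1\nu\sqrt{A/s}.\tag{16}$$

*Case 1: $A\le4s\Gamma$ or $A\le4G_\tau$.* Then $\tau A\le4W$, and (15) follows from (13).

If $A\le4G_\tau$ and $\tau>1-1/\nu$, then (14) holds because $f_-\le A$. Otherwise $A/s\le4\nu W$, since $1/s\le\nu\tau$ for $\tau\le1-1/\nu$. Then (16) gives $\theta\le3\sqrt{W/\nu}$. So $f\ge-\Lambda$, which proves (14).

*Case 2: $s\Gamma<A/4$ and $G_\tau<A/4$.* By (8), $|Y-A/2|\le\frac12\sqrt{AG_\tau}\le A/4$. Also
$$\sqrt{s\Gamma T}+\frac T2\le\frac A{\sqrt\nu}+\frac{2A}\nu\le\frac A8 .$$
Lemma 10 now gives $\sqrt{2s\Phi V}\ge A/8$. Hence
$$A^2\le128\,s\Phi V,\qquad yA\le\frac{3A^2}{8s\Phi}\le48V.$$
By (16) and $\theta<1$, we have $\theta A\le\Lambda+yA$. Thus
$$f\ge\Big(\frac\nu2-48\Big)V-\Lambda\ge\frac\nu4V-\Lambda,$$
which proves (14).

If $W\ge1$, then (15) follows from (13). If $W<1$, then $V\le T<4A/\nu$ gives $\theta\le\nu^{-1/2}+192/\nu\le\frac12$, so $\Phi\le4\pi\nu$. Since $\tau^2s\le1$,
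$$(\tau A)^2\le512\pi\nu V\le C(f_++\Lambda).$$
This proves (15).

*Step 3: summing over the levels.* Let $X=G+\int f_++\nu S$. By (5), (10) and (11),
$$F=X-\int f_-,\qquad\int W\le G.$$
Put $\psi(a)=\min\{a,9a^2/\nu\}$ and $\Psi=\int\psi(A)<\infty$. Young's inequality gives $\Lambda\le\frac14W+\psi(A)$. For $\tau>1-1/\nu$ we have $G_\tau\le G/\tau^2\le2G$. Integrating (14) and (15) therefore gives
$$\int f_-\le\Big(\frac14+\frac8\nu\Big)G+\Psi,\qquad\int(\tau A)^2\le C(X+\Psi).\tag{17}$$

It remains to bound $\Psi$. We have $0\le\psi'\le2$ and $a\psi'(a)\le2\psi(a)$. On $O$ we have $-\tau(1-\tau)A'=(f+A)/\nu$. On the complement of $O$ we use the inequality of measures $d(-\psi(A))\le2\,d(-A)$. Integration by parts gives
$$\int(1-2\tau)\psi(A)=\int\tau(1-\tau)\,d(-\psi(A))\le\frac2\nu\int\big(f_++\psi(A)\big)+2S\le\frac2\nu(X+\Psi).$$
Since $1-2\tau\ge\frac12-2\tau^2$, it follows from (17) that
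$$\frac\Psi2\le\frac{18}\nu\int(\tau A)^2+\frac2\nu(X+\Psi)\le\frac C\nu(X+\Psi).$$

For $\nu\ge\nu_0$, with $\nu_0$ large and universal, we get $\Psi\le CX/\nu$ and then $\int f_-\le X/2$. Thus $F\ge X/2$. Finally, (10) and (17) give
$$Z^2\le4\int(\tau A)^2\le CX\le2CF. \qquad\blacksquare$$

**Remark.** The equality $n_0=\lfloor\nu\rfloor$ does require some hypothesis. In the original variables, if $|\kappa|>\frac4\pi\sqrt{Q-1}$, then $E_1=-\infty$ on $\mathbb R^2$ (see [DMSS, after Theorem 1.1]). By Lemmas 4 and 5, $E_{-1}\le E_1+16\pi<0$ on any bounded $\Omega$ containing a large enough disk. Then $n_0=0$, and every degree is attained.

## 5. The whole plane: proof of Theorem 3

Let $\Omega=\mathbb R^2$ and $\nu\ge\nu_0$. Proposition 11 and Lemma 5 show that, for $1\le n\le\nu$, the infimum $E_{-n}$ equals $8\pi n$ and is not attained.

Young's inequality gives, for any value $\nu>5$ of the parameter,
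$$E(m)\ge\Big(1-\frac4{\nu-1}\Big)\int|\nabla m|^2\ge8\pi\Big(1-\frac4{\nu-1}\Big)|N(m)|.\tag{18}$$
In the same way $E$ controls $K$. By (6) it then controls $\|m+e_3\|_2^2=4(K+Z)$. So $m_j+e_3$ is bounded in $H^1$ along minimizing sequences.

**Lemma 12.** *Let $(m_j)$ be a minimizing sequence in $\mathcal A_d$, and suppose $m_j+e_3\rightharpoonup m+e_3$ in $H^1$. Put $k=N(m)$. Then $m$ minimizes $E$ in $\mathcal A_k$, and $E_d=E_k+E_{d-k}$.*

*Proof.* By Lemma 4 and translation, $E_d\le E_k+E_{d-k}$. So it suffices to prove $E_d\ge E(m)+E_{d-k}$.

Along a subsequence, the measures $(|\nabla m_j|^2+|m_j+e_3|^2)\,dx$ converge weakly-$*$ to a finite measure $\mu$. Given a small $\varepsilon>0$, choose $R>2$ with $\mu(\{|x|\ge R\})<\varepsilon$. For large $j$ the annulus $R\le|x|\le R+1$ carries mass less than $\varepsilon$. Hence there is $r_j\in(R,R+1)$ with $\|m_j+e_3\|^2_{H^1(\partial B_{r_j})}<\varepsilon$. On this circle $|m_j+e_3|\le C\sqrt\varepsilon$.

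Let $m_j^{\rm in}$ equal $m_j$ inside the circle, and let $m_j^{\rm out}$ equal $m_j$ outside it. Extend each to the other side by the coordinate
$$w(re^{i\phi})=(1-|r-r_j|)_+\,w_j(r_je^{i\phi}),$$
where $w_j$ is the coordinate of $m_j$. The extensions contribute $O(\varepsilon)$ to $E$ and to $N$. For small $\varepsilon$ the two degrees therefore add up to $d$, and
$$E(m_j)\ge E(m_j^{\rm in})+E(m_j^{\rm out})-C\varepsilon .$$

Along a further subsequence, $N(m_j^{\rm in})=l$ is constant and $m_j^{\rm in}$ converges weakly to some $m^{\rm in}\in\mathcal A(B_{R+3})$. We have $m^{\rm in}=m$ on $B_R$ and $\|m^{\rm in}-m\|_{H^1}^2\le C\varepsilon$. Thus $N(m^{\rm in})=k$ for small $\varepsilon$, and $E(m^{\rm in})\to E(m)$ as $\varepsilon\to0$. Lemmas 6 and 5 give
$$E_d\ge E(m^{\rm in})+8\pi|l-k|+E_{d-l}-C\varepsilon\ge E(m^{\rm in})+E_{d-k}-C\varepsilon .$$
Now let $\varepsilon\to0$. ∎

Fix an integer $n$ with $\nu<n\le\frac{11}{10}\nu$. By Lemma 9, $E_{-n}<8\pi n$.

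*Step 1: no part of positive degree can split off.* Let $l>\nu$ be an integer and $m\in\mathcal A_{-l}$. The quantity $F(m)$ is an affine function of the parameter $\nu$. At the parameter value $l$ it is nonnegative, by Proposition 11. At the value $\nu'=(\nu+1)/2$ it is at least $-8\pi\cdot8l/(\nu-1)$, by (18).

Interpolate between these two values, and use $l/(l-\nu')\le2\nu/(\nu-1)$. This gives
$$\frac{E_{-l}}{8\pi}-l\ge-\frac{l-\nu}{l-\nu'}\cdot\frac{8l}{\nu-1}\ge-\frac{17(l-\nu)}\nu .$$
Together with (18), we obtain for every integer $j\ge1$
$$\frac{E_j+E_{-n-j}}{8\pi}\ge n+\Big(2-\frac{22}\nu\Big)j-\frac{17}{10}>n.\tag{19}$$

*Step 2: a nonconstant limit.* Let $(m_j)$ be a minimizing sequence in $\mathcal A_{-n}$. By (5), $F\ge-Z=-\frac1{16}\|m+e_3\|_4^4$. Since $\lim F(m_j)<0$, the functions $m_j+e_3$ do not tend to zero in $L^4$.

A bounded sequence in $H^1(\mathbb R^2)$ that does not tend to zero in $L^4$ has, after translations, a subsequence with nonzero weak limit [L, Lemma I.1]. So we may assume $m_j+e_3\rightharpoonup m+e_3\ne0$.

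*Step 3: the limit has degree $-n$.* Let $k=N(m)$ and $k'=-n-k$. By Lemma 12, $m$ minimizes $E$ in $\mathcal A_k$, and $E_k+E_{k'}=E_{-n}<8\pi n$. By (19), both $k$ and $k'$ are nonpositive.

By (18), $E(m)>0=E_0$, so $k\ne0$. There is no minimizer with degree in $[-\nu,-1]$, so $k<-\nu$. Hence $|k'|<n-\nu\le\nu$, and $E_{k'}=8\pi|k'|$.

If $k'\ne0$, then Lemma 5 and Proposition 7 give
$$E_{-n}\le E_{k-1}+8\pi(|k'|-1)<E_k+8\pi|k'|=E_{-n},$$
a contradiction. So $k=-n$, and $m$ is the required minimizer. ∎

## References

- [BC] H. Brezis, J.-M. Coron, *Large solutions for harmonic maps in two dimensions*, Comm. Math. Phys. 92 (1983).
- [BMS] A. Bernand-Mantel, C. B. Muratov, T. M. Simon, *A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree ±1 harmonic maps from $\mathbb R^2$ to $\mathbb S^2$*, Arch. Ration. Mech. Anal. 239 (2021).
- [BRS] B. Barton-Singer, C. Ross, B. J. Schroers, *Magnetic skyrmions at critical coupling*, Comm. Math. Phys. 375 (2020).
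- [DM] L. Döring, C. Melcher, *Compactness results for static and dynamic chiral skyrmions near the conformal limit*, Calc. Var. PDE 56 (2017).
- [DMSS] G. Di Fratta, C. B. Muratov, T. M. Simon, V. V. Slastikov, *Uniqueness and radial symmetry of magnetic skyrmions*, arXiv:2611.02141.
- [HKL] R. Hardt, D. Kinderlehrer, F.-H. Lin, *Stable defects of minimizers of constrained variational principles*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988).
- [IMRS] S. Ibrahim, T. Miura, C. Román, I. Shimizu, *Phase transition thresholds and chiral magnetic fields of general degree*, arXiv:2512.24598.
- [J] J. Jost, *The Dirichlet problem for harmonic maps from a surface with boundary onto a 2-sphere with nonconstant boundary values*, J. Differential Geom. 19 (1984).
- [K+] V. M. Kuchkin, B. Barton-Singer, F. N. Rybakov, S. Blügel, B. J. Schroers, N. S. Kiselev, *Magnetic skyrmions, chiral kinks, and holomorphic functions*, Phys. Rev. B 102 (2020).
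- [Kul] A. Kulikov, *Functionals with extrema at reproducing kernels*, Geom. Funct. Anal. 32 (2022).
- [Kuw] E. Kuwert, *Minimizing the energy of maps from a surface into a 2-sphere with prescribed degree and boundary values*, Manuscripta Math. 83 (1994).
- [L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
- [Me] C. Melcher, *Chiral skyrmions in the plane*, Proc. R. Soc. A 470 (2014).
- [MMSS] A. Monteil, C. B. Muratov, T. M. Simon, V. V. Slastikov, *Magnetic skyrmions under confinement*, Comm. Math. Phys. (2023); arXiv:2208.00058.
- [Mo] R. Moser, *Partial Regularity for Harmonic Maps and Related Problems*, World Scientific, 2005.
- [MSS] C. B. Muratov, T. M. Simon, V. V. Slastikov, *Existence of higher degree minimizers in the magnetic skyrmion problem*, Arch. Ration. Mech. Anal. (2025); arXiv:2409.07205.
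- [NT] F. Nicola, P. Tilli, *The Faber–Krahn inequality for the short-time Fourier transform*, Invent. Math. 230 (2022).
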